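\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\iv}{^{-1}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}

\begin{document}

\title{On the Golan--Sapir theorem about stabilizers\\ in the R. Thompson group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Golan and Sapir on the stabilizer $H_U$ of a finite set $U\subset(0,1)$ in the R. Thompson group $F$. It covers the semidirect decomposition of $H_U$, the criterion for finite generation, the exact number of generators, the absence of distortion, and the conjugacy of stabilizers of sets of the same type. After a change of coordinates, $H_U$ is the subgroup of $F^{|U|+1}$ defined by equations between endpoint slopes. One product formula then gives a smallest generating set together with a bound on word length. No HNN-extensions, diagram groups or caret estimates for the word metric are used.
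\end{abstract}

\tableofcontents

\section{Introduction}

The R. Thompson group $F$ acts on the unit interval by piecewise linear homeomorphisms, and the stabilizers $H_U$ of finite sets $U\subset(0,1)$ are among its most natural subgroups. Savchuk \cite{Sav1,Sav2} studied their Schreier graphs and observed that the stabilizer of an irrational number is not finitely generated. Golan and Sapir \cite{GS} then described these subgroups for all $U$.

To state their results, write $U=U_1\cup U_2\cup U_3$, where $U_1$, $U_2$ and $U_3$ contain the dyadic, the other rational, and the irrational points of $U$ respectively. Reading $U$ from left to right and recording $j$ for each point of $U_j$, we get a word $\tau(U)$, the \emph{type} of $U$. The following theorem consists of their main theorem \cite[Theorem 1.3]{GS} and their isomorphism and conjugacy theorems \cite[Sections 4 and 7]{GS}.

\begin{Theorem}[Golan--Sapir]\label{t:main}
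Let $U\subset(0,1)$ be finite. Put $r=|U|$, $m_j=|U_j|$ and $d=2m_1+m_2+2$.
\begin{enumerate}
\item (Corollary \ref{c:semi}) $H_U\cong[F,F]^{r+1}\rtimes\Z^d$.
\item (Theorem \ref{t:rank}) $H_U$ is finitely generated exactly when $m_3=0$, and then the least size of a generating set is $d$.
\item (Theorem \ref{t:dist}) If $m_3=0$, then $H_U$ is undistorted in $F$.
\item (Theorems \ref{t:model} and \ref{t:conj}) If $\tau(U)=\tau(V)$, then $H_U\cong H_V$. Moreover, $H_U$ and $H_V$ are conjugate in the group $\F$ of tree-diagrams with finitely many infinite branches.
\end{enumerate}
\end{Theorem}

The proof in \cite{GS} uses a separate construction for each part. These include iterated HNN-extensions for the isomorphism, a reduction of generators depending on the parity of $m_2$, and Burillo's comparison of word length with the number of carets \cite{Bur}. Some parts have since been obtained in other ways. Baker and Savchuk \cite{BaS} found five generators for the stabilizer of one non-dyadic rational point by the Reidemeister--Schreier method (the least number is three). Golan and Sapir \cite{GS2} proved that all finitely generated closed subgroups of $F$ are undistorted. Farley \cite{Far} treated stabilizers as diagram groups and proved that they have type $F_\infty$ in the rational case.

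In this paper all four parts are derived from one description of $H_U$ as a subgroup of $F^{r+1}$ (Theorem \ref{t:model}). Part 1 and the isomorphism in part 4 can be read off from it. Part 2 comes from the identity \eqref{e:prod}. The same identity gives part 3, once we know that restricting an element of $F$ to a subinterval does not increase its length (Lemma \ref{l:restrict}). The only facts about $F$ that we quote are (F1)--(F3) below.

\begin{Remark}
Several of the ideas are borrowed. Conjugation by piecewise linear maps with infinitely many break points goes back to Bieri and Strebel \cite{BiS}, and is used in \cite{GS}. The fundamental domain argument in Lemma \ref{l:chart} is the one Belk, Hyde and Matucci \cite{BHM} apply to stabilizers in the Higman--Thompson groups $V_{n,r}$. Kernels of homomorphisms $F^n\to\Z^k$ appear in Farley's discussion of the property $F_\infty$ for stabilizers \cite{Far}, so we do not claim the description in Theorem \ref{t:model} as new. Golan \cite{Gol} uses canonical charts on orbitals, and quasi-retractions, to study finiteness properties of closed subgroups. Section \ref{s:dist} is in the same spirit, and its charts are defined by Conway's rule of choosing the simplest number \cite{Con}. What we contribute is the identity \eqref{e:prod} and the short route to the whole theorem.
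\end{Remark}

\section{Preliminaries on $F$}

\subsection{Dyadic maps and diagrams}

All homeomorphisms are increasing, maps are composed from right to left, and intervals have positive length. A homeomorphism between intervals is \emph{dyadic} if each compact subinterval of its domain can be cut, at finitely many points of $\Z[\frac12]$, into pieces where the map has the form $t\mapsto 2^kt+c$ with $k\in\Z$ and $c\in\Z[\frac12]$. This is a local condition, and it is preserved by composition and inversion. The group $F$ consists of the dyadic homeomorphisms of $[0,1]$.

A \emph{standard subdivision} is obtained from $[0,1]$ by finitely many halvings. The closed intervals that arise in this way are \emph{standard intervals}. A \emph{diagram} for a homeomorphism $f$ is a pair of standard subdivisions such that $f$ maps the pieces of the first linearly onto the pieces of the second. For $f\in F$ put
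\[
\lambda(f)=\log_2f'(0^+),\qquad \rho(f)=\log_2f'(1^-).
\]
The following facts can be found in \cite{CFP}.
\begin{enumerate}
\item[(F1)] Between any two closed subintervals of $[0,1]$ with dyadic endpoints there is a dyadic homeomorphism.
\item[(F2)] A homeomorphism of $[0,1]$ lies in $F$ if and only if it has a diagram. The group $F$ is generated by elements $x_0$ and $x_1$ having diagrams with three and four pieces respectively.
\item[(F3)] The homomorphism $(\lambda,\rho)\colon F\to\Z^2$ has kernel $[F,F]$, and it takes $x_0$ to $(1,-1)$ and $x_1$ to $(0,-1)$.
\end{enumerate}

The homomorphism $(\lambda,\rho)$ splits, because the rescaled copies of $x_0$ on $[0,\frac12]$ and on $[\frac12,1]$ commute and have images $(1,0)$ and $(0,-1)$.

We shall use the generators $a=x_0x_1\iv$ and $b=x_1\iv$ of $F$, whose images are $(1,0)$ and $(0,1)$. In any word in $a,b$ representing $f$, the exponent sum of $a$ is $\lambda(f)$ and that of $b$ is $\rho(f)$.

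\subsection{Fixed points}\label{ss:fix}

Let $\gamma\in[0,1]$. The map $t\mapsto\gamma+2^k(t-\gamma)$ is dyadic if and only if $(2^k-1)\gamma\in\Z[\frac12]$. The dyadic maps of this form make up a cyclic group. Let $L_\gamma$ be its generator of slope at least $1$. If $\gamma$ is irrational, then $L_\gamma$ is the identity. If $\gamma$ is rational, then the slope of $L_\gamma$ exceeds $1$, since the odd part of the denominator of $\gamma$ divides $2^k-1$ for some $k>0$. For example, $L_0(t)=2t$ and $L_1(t)=2t-1$. The definition of a dyadic map now gives the following.

\begin{Lemma}\label{l:germ}
A homeomorphism of $[0,1]$ fixing $\gamma$ is dyadic near $\gamma$ if and only if it agrees with a power of $L_\gamma$ on each one-sided neighborhood of $\gamma$ that is small enough, with the same power on both sides when $\gamma\notin\Z[\frac12]$.\qed
\end{Lemma}

\section{Stabilizers as subgroups of direct powers of $F$}

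\begin{Lemma}\label{l:chart}
Let $0\le\alpha<\beta\le1$. There is a dyadic homeomorphism $\phi\colon(\alpha,\beta)\to(0,1)$ such that $\phi L_\alpha\phi\iv=L_0$ near $0$ if $\alpha$ is rational, and $\phi L_\beta\phi\iv=L_1$ near $1$ if $\beta$ is rational.
\end{Lemma}

\begin{proof}
Fix a dyadic $c\in(\alpha,\beta)$. We construct $\phi\colon(\alpha,c]\to(0,\frac12]$; the construction of $\phi\colon[c,\beta)\to[\frac12,1)$ is symmetric. Take dyadic numbers $c=c_0>c_1>\cdots$ converging to $\alpha$, with $c_n=L_\alpha^{-n}(c)$ if $\alpha$ is rational. Let $\phi$ agree on $[c_{n+1},c_n]$ with a dyadic homeomorphism $\theta_n$ onto $[2^{-n-2},2^{-n-1}]$, which exists by (F1). If $\alpha$ is rational, choose only $\theta_0$ freely and put $\theta_n=L_0^{-n}\theta_0L_\alpha^n$. Then $\phi L_\alpha\iv=L_0\iv\phi$ on $(\alpha,c]$.
\end{proof}

Let $\gamma_1<\dots<\gamma_r$ be the points of $U$, and let $\gamma_0=0$, $\gamma_{r+1}=1$. For each interval $J_i=(\gamma_i,\gamma_{i+1})$, $0\le i\le r$, fix a map $\phi_i$ as in Lemma \ref{l:chart} and extend it to the endpoints by continuity. If $h$ is a homeomorphism of $[0,1]$ fixing the points of $U$, we call the maps
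\[
h_i=\phi_ih\phi_i\iv\qquad(0\le i\le r)
\]
the \emph{coordinates} of $h$. Clearly $h\mapsto(h_0,\dots,h_r)$ is an isomorphism from the group of all such $h$ onto $\Homeo_+([0,1])^{r+1}$.

\begin{Theorem}\label{t:model}
This isomorphism takes $H_U$ onto the group of all tuples $(h_0,\dots,h_r)\in F^{r+1}$ satisfying
\begin{equation}\label{e:model}
\begin{aligned}
\rho(h_{i-1})&=\lambda(h_i)&&\text{whenever }\gamma_i\in U_2,\\
\rho(h_{i-1})&=\lambda(h_i)=0&&\text{whenever }\gamma_i\in U_3.
\end{aligned}
\end{equation}
In particular, $H_U$ is determined up to isomorphism by $\tau(U)$.
\end{Theorem}

\begin{proof}
Since $\phi_i$ is dyadic on $J_i$, the map $h$ is dyadic on $J_i$ if and only if $h_i$ is dyadic on $(0,1)$. It remains to compare the conditions at the points $\gamma_i$.

Let $k\in\Z$, with $k=0$ if $\gamma_i$ is irrational. By the choice of $\phi_i$, we have $h=L_{\gamma_i}^k$ just to the right of $\gamma_i$ if and only if $h_i=L_0^k$ near $0$. Likewise, $h=L_{\gamma_i}^k$ just to the left of $\gamma_i$ if and only if $h_{i-1}=L_1^k$ near $1$. By Lemma \ref{l:germ}, it follows that $h$ is dyadic near all the $\gamma_i$ if and only if all the $h_i$ are dyadic near $0$ and $1$ and \eqref{e:model} holds.
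\end{proof}

From now on we identify $h\in H_U$ with the tuple of its coordinates.

\begin{Corollary}\label{c:semi}
$H_U\cong[F,F]^{r+1}\rtimes\Z^d$, where $d=2m_1+m_2+2$.
\end{Corollary}

\begin{proof}
Applying $(\lambda,\rho)$ to each coordinate gives a split surjection $F^{r+1}\to\Z^{2r+2}$ with kernel $[F,F]^{r+1}$. By \eqref{e:model}, $H_U$ is the full preimage of a subgroup of rank $2r+2-m_2-2m_3=d$. Restrict the splitting to this subgroup.
\end{proof}

\section{Generators for stabilizers of rational sets}

Suppose that $U_3=\emptyset$. For $0\le i\le r$ define two tuples, in which all coordinates not mentioned are trivial:
\begin{itemize}
\item $A_i$ has $a$ in coordinate $i$ and, if $\gamma_i\in U_2$, also $b$ in coordinate $i-1$;
\item $B_i$ has $b$ in coordinate $i$ and, if $\gamma_{i+1}\in U_2$, also $a$ in coordinate $i+1$.
\end{itemize}
They satisfy \eqref{e:model}, so they lie in $H_U$. Since $B_{i-1}=A_i$ for $\gamma_i\in U_2$, the set $X$ of all the $A_i$ and $B_i$ has $2r+2-m_2=d$ elements.

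\begin{Lemma}\label{l:prod}
Let $U_3=\emptyset$ and $h\in H_U$. Write each $h_i$ as a word $w_i(a,b)$. Put $e_i=\lambda(h_i)$ if $\gamma_i\in U_2$, and $e_i=0$ otherwise. Then
\begin{equation}\label{e:prod}
h=W_0W_1\cdots W_r,\qquad\text{where } W_i=A_i^{-e_i}\,w_i(A_i,B_i).
\end{equation}
Hence $X$ generates $H_U$, and $|h|_X\le2\sum_i|h_i|_{\{a,b\}}$.
\end{Lemma}

\begin{proof}
Only the coordinates $i-1$, $i$ and $i+1$ of $W_i$ can be nontrivial. Coordinate $i-1$ is $b^{-e_i+\lambda(h_i)}=1$ if $\gamma_i\in U_2$, and is trivial otherwise. Coordinate $i$ is $a^{-e_i}h_i$. Coordinate $i+1$ (for $i<r$) is $a^{\rho(h_i)}$ if $\gamma_{i+1}\in U_2$, and is trivial otherwise; by \eqref{e:model}, it equals $a^{e_{i+1}}$ in both cases. Thus
\[
W_i=(1,\dots,1,\ a^{-e_i}h_i,\ a^{e_{i+1}},\ 1,\dots,1).
\]
As $e_0=0$, coordinate $i$ of $W_0\cdots W_r$ is $a^{e_i}a^{-e_i}h_i=h_i$ for every $i$. To get the inequality, take the words $w_i$ as short as possible and note that $|e_i|$ is at most the length of $w_i$.
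\end{proof}

\begin{Theorem}\label{t:rank}
The group $H_U$ is finitely generated exactly when $U_3=\emptyset$, and then the least size of a generating set is $d$.
\end{Theorem}

\begin{proof}
If $U_3=\emptyset$, then $d$ generators suffice by Lemma \ref{l:prod}. Fewer do not, because $H_U$ maps onto $\Z^d$.

If $\gamma\in U_3$, we repeat Savchuk's argument. By Lemma \ref{l:germ}, a finitely generated subgroup of $H_U$ fixes some neighborhood of $\gamma$ pointwise. This neighborhood contains a standard interval disjoint from $U$. The rescaled copy of $x_0$ on that interval lies in $H_U$ but not in the subgroup.
\end{proof}

\section{Stabilizers of rational sets are undistorted}\label{s:dist}

A finitely generated subgroup is \emph{undistorted} if its own word length is bounded by a constant multiple of the word length of the ambient group. By Lemma \ref{l:prod}, we only have to bound the lengths of the coordinates $h_i$ by the length of $h$ in $F$. For this we define the restriction of an arbitrary element of $F$ to an arbitrary interval. In terms of trees, it erases the leaves that miss the interval.

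An open interval $J\subseteq(0,1)$ contains a unique dyadic number of least denominator, since between two dyadic numbers with equal denominators there is one with a smaller denominator. Call it the \emph{center} of $J$. Cut $J$ at its center, cut the two resulting open intervals at their centers, and so on. We call $J$ and all the intervals so obtained the \emph{parts} of $J$. Every dyadic $t\in J$ is eventually a cut point, because only finitely many dyadic numbers in $J$ have denominator at most that of $t$.

For $(0,1)$ this process is repeated halving. Matching corresponding cut points of $J$ and of $(0,1)$ gives an increasing bijection between dense subsets. It extends to a homeomorphism
\[
\kappa_J\colon J\to(0,1),
\]
which has the following properties.
\begin{enumerate}
\item[(a)] \emph{On a part $K$ of $J$, the map $\kappa_J$ is $\kappa_K$ followed by a linear map.} Indeed, the cutting of $K$ is included in the cutting of $J$, and the corresponding part of $(0,1)$ is cut by halving.

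\item[(b)] \emph{If $f$ maps a standard interval $I$ linearly onto a standard interval, then $\kappa_{f(K)}f=\kappa_K$ for every open interval $K\subseteq I$.} Indeed, $f$ multiplies the denominators of all dyadic numbers in the interior $I^\circ$ by the same factor, so it takes centers to centers. In particular, $\kappa_{I^\circ}$ is linear.

\item[(c)] \emph{If $I_1,\dots,I_n$ is a standard subdivision, then the nonempty sets $J\cap I_j^\circ$ are parts of $J$, and $\kappa_J$ takes them to the interiors of the pieces of a standard subdivision.} This follows by induction on $n$. If the midpoint of $I_j$ is not in $J$, then halving $I_j$ leaves these sets unchanged. Otherwise it cuts $J\cap I_j^\circ$ at its center, and so halves its image.
\end{enumerate}
By (a)--(c), $\kappa_J$ maps every standard interval contained in $J$ linearly onto a standard interval. So $\kappa_J$ is dyadic.

For $f\in F$ put
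\[
f[J]=\kappa_{f(J)}\,f\,\kappa_J\iv,
\]
regarded as a homeomorphism of $[0,1]$. Let $S$ be the set of elements of $F$ having a diagram with at most four pieces. It is finite and closed under inversion, and it generates $F$ by (F2).

\begin{Lemma}\label{l:restrict}
For every $f\in F$ and every open interval $J\subseteq(0,1)$, we have $f[J]\in F$ and $|f[J]|_S\le|f|_S$.
\end{Lemma}

\begin{proof}
Since $(gf)[J]=g[f(J)]\,f[J]$, it is enough to show that $f[J]\in S$ for all $f\in S$ and all $J$. Take a diagram for $f$ with pieces $I_j\to f(I_j)$, $1\le j\le n\le 4$. Let $K$ run over the nonempty sets $J\cap I_j^\circ$. Then $f(K)$ runs over the nonempty sets $f(J)\cap f(I_j)^\circ$. By (c), the intervals $\kappa_J(K)$ give a standard subdivision with at most four pieces, and so do the intervals $\kappa_{f(J)}(f(K))$. By (a) and (b), $f[J]$ maps $\kappa_J(K)$ linearly onto $\kappa_{f(J)}(f(K))$.
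\end{proof}

\begin{Theorem}\label{t:dist}
If $U_3=\emptyset$, then $H_U$ is undistorted in $F$.
\end{Theorem}

\begin{proof}
Fix $i$ and let $J=J_i$. As $H_U$ preserves $J$, the map $h\mapsto h[J]$ is a homomorphism of $H_U$ onto a subgroup $M\le F$. Conjugation by $\phi_i\kappa_J\iv$ takes $h[J]$ to $h_i$, so it defines a homomorphism $M\to F$.

We claim that $M$ has finite index in $F$. If $f\in[F,F]$, then $\kappa_J\iv f\kappa_J$ is dyadic and is the identity near both ends of $J$. Extended by the identity, it lies in $H_U$. Hence $[F,F]\le M$. Next, $A_i[J]$ is conjugate to $a$ by a homeomorphism, so it is the identity near $1$ but not near $0$. Its image in $\Z^2$ is therefore $(p,0)$ with $p\ne0$. Similarly, the image of $B_i[J]$ is $(0,q)$ with $q\ne0$. This proves the claim.

A subgroup of finite index is finitely generated and undistorted, and a homomorphism of finitely generated groups increases word length by at most a constant factor. So there is a constant $C_i$ such that for all $h\in H_U$,
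\[
|h_i|_{\{a,b\}}\le C_i\,|h[J]|_S\le C_i\,|h|_S,
\]
where the second inequality is Lemma \ref{l:restrict}. Now Lemma \ref{l:prod} gives $|h|_X\le2(C_0+\dots+C_r)\,|h|_S$.
\end{proof}

\section{Conjugacy of stabilizers}

Halving $[0,1]$ repeatedly, possibly infinitely many times, produces a binary tree whose vertices are standard intervals. Consider two such trees, each with finitely many infinite branches, and an order-preserving bijection between their branches which matches finite branches with finite ones and infinite branches with infinite ones. These data describe a homeomorphism of $[0,1]$ taking each leaf of the first tree linearly onto the matching leaf of the second. The group $\F$ of \cite{GS} consists of all such homeomorphisms.

\begin{Theorem}\label{t:conj}
If $\tau(U)=\tau(V)$, then $\psi H_U\psi\iv=H_V$ for some $\psi\in\F$.
\end{Theorem}

\begin{proof}
Let $\tilde\phi_0,\dots,\tilde\phi_r$ be the maps of Lemma \ref{l:chart} chosen for $V$. Let $\psi$ be the homeomorphism equal to $\tilde\phi_i\iv\phi_i$ on $[\gamma_i,\gamma_{i+1}]$ for each $i$. The coordinates of $\psi h\psi\iv$ with respect to $V$ are those of $h$ with respect to $U$. So $\psi H_U\psi\iv=H_V$ by Theorem \ref{t:model}.

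It remains to draw the trees. The map $\psi$ is dyadic outside $Z=U\cup\{0,1\}$. Call a standard interval \emph{good} if it misses $Z$ and $\psi$ maps it linearly onto a standard interval. Let $T_+$ be the tree obtained by halving until a good interval is reached. Its leaves are the maximal good intervals. If $t\notin Z$, then all sufficiently small standard intervals containing $t$ are good. Hence the infinite branches of $T_+$ are exactly the binary expansions of the points of $Z$.

Define $T_-$ in the same way from $\psi\iv$ and $\psi(Z)$. The map $\psi$ takes the good intervals for $\psi$ bijectively to the good intervals for $\psi\iv$, so it matches the leaves of $T_+$ with those of $T_-$. Since $\tau(U)=\tau(V)$, each $z\in Z$ has as many binary expansions as $\psi(z)$, so the infinite branches are matched too. As $\psi$ is increasing, this matching preserves the order. Thus $\psi\in\F$.
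\end{proof}

This completes the proof of Theorem \ref{t:main}.

\begin{Remark}
In \cite{GS} the conjugator is also placed in the completion of $F$ with respect to the Hamming metric, which is the measure of $\{f\ne g\}$ plus the measure of $\{f\iv\ne g\iv\}$. This can be seen directly. By (F1), we can modify $\psi$ on an arbitrarily small neighborhood $N$ of $Z$ so as to get an element of $F$. Its distance from $\psi$ is at most the measure of $N$ plus the measure of $\psi(N)$, and this sum tends to $0$ as $N$ shrinks to $Z$.
\end{Remark}

\section{An open problem}

The count in Lemma \ref{l:prod} is exact because $F$ has two generators, each trivial near one end of the interval. The Higman--Thompson groups $F_n$ with $n>2$ need $n$ generators, and their abelianizations are not determined by the endpoint slopes. Stabilizers of finite rational sets in $F_n$ are finitely generated \cite{Far}, but we do not know the answer to the following question.

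\begin{Problem}
Let $H$ be the stabilizer in $F_n$ of a finite set of rational numbers. Is the least number of generators of $H$ equal to the rank of $H/[H,H]$?
\end{Problem}

\end{document}
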